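\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\tc{t_{\mathsf c}}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}
\newcommand\bx{\mathbf x}
\newcommand\be{\mathbf e}
\newcommand\cL{\mathcal L}
\newcommand\hU{\widehat U}
\newcommand\hpsi{\widehat\psi}
\newcommand\vt{\vartheta}
\newcommand\ER{Erd\H os--R\'enyi}
\newcommand\BF{Bohman--Frieze}

\begin{document}
\title{The supercritical phase of modified Erd\H os--R\'enyi processes}
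\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \BF{} process, and in every Achlioptas process with a bounded-size
rule, a giant component appears at a critical time $\tc$. We study these
processes after $(\tc+\delta)n/2$ rounds, for every bounded
$\delta=\delta(n)$ with $\delta^3n\to\infty$. The size of the giant is shown
to be asymptotically normal, with variance of order $n/\delta$, and to satisfy
a functional limit theorem. We also find the asymptotic size of the second
largest component. The limiting proportion of vertices in the giant is
analytic on all of $[\tc,\infty)$, which proves a conjecture of Janson and
Spencer.
\end{abstract}

\maketitle

\section{Introduction}

The \ER{} process adds uniformly random edges, one at a time, to an empty
graph on $n$ vertices. We scale time so that $\lfloor nt/2\rfloor$ edges have
been added at time $t$, and write $C_1(G)\ge C_2(G)\ge\dots$ for the sizes of
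the components of a graph $G$. A giant component appears at $t=1$ \cite{ER},
and the evolution after the critical window is known in detail. Let
$t=1+\delta$, where $\delta$ is bounded and $\delta^3n\to\infty$. Then $C_1$
is asymptotically normal, with variance about $2n/\delta$ when $\delta\to0$
\cite{Stepanov,PW,BR}; see \cite{EFL,CLL} for convergence of the whole
process. Furthermore, $C_2$ is asymptotic to $\log(\delta^3n)/(t-1-\log t)$
\cite{Bollobas,Luczak}.

We prove the corresponding statements for a class of processes with dependent
edges. The standard example is the \BF{} process \cite{BF}, where two random
edges are offered in each round and the first is preferred exactly when it
joins two isolated vertices. More generally, a \emph{bounded-size rule} makes
its choice by looking at component sizes truncated at some constant. Spencer
and Wormald \cite{SW} showed that such a process has a phase transition at
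some time $\tc$. For the \BF{} process, Janson and Spencer
\cite[Theorem 3.5]{JS} proved that at time $\tc+\delta$, with $\delta>0$
fixed, with high probability
\[
C_1/n=\gamma\delta+O(\delta^{4/3})
\]
for a constant $\gamma>0$. They conjectured \cite[Remark 3.7]{JS} that
$C_1/n$ has a limit $\rho(t)$ that is smooth on $[\tc,\infty)$.

Riordan and Warnke \cite{RWcont} proved that the limit exists and is
continuous. In \cite{RW} they showed, for every bounded-size rule, that $\rho$
is analytic on some interval $[\tc,\tc+\delta_0]$, and that
$C_1=(1+\op(1))\rho(t)n$ and $C_2=\op(\delta n)$ when $\delta\le\delta_0$ and
$\delta^3n\to\infty$. The critical window itself was described by Bhamidi,
Budhiraja and Wang \cite{BBW}. The sharpest supercritical results that we know
of are due to Kang and Riordan \cite[Theorem 4]{KR}. For the \BF{} process,
with $\delta\le\delta_0$ and $\delta^6n\to\infty$, they prove
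\[
C_1=\rho(t)n+\Op(\delta^{-1/2}n^{3/4})
\]
and find the limiting distribution of $C_2$.

Our results hold for every bounded-size rule and every bounded $\delta$ with
$\delta^3n\to\infty$. We show that $C_1-\rho(t)n$ is of order
$\delta^{-1/2}n^{1/2}$ and asymptotically normal (Theorem~\ref{TCLT}), also as
a process (Theorem~\ref{TF}), and we determine $C_2$ to first order
(Theorem~\ref{T2}). We further show that $\rho$ is analytic on the whole
half-line $[\tc,\infty)$ (Theorem~\ref{TA}). We do not obtain the limiting
distribution of $C_2$, so for $C_2$ the result in \cite{KR} is more precise
than ours in the cases it covers.

The proofs use the generating function of the component sizes. Its limit
satisfies a first order partial differential equation. Such equations were
used for rules of \BF{} type in \cite{KPS,DKP}, and are solved by
characteristics in coagulation theory, see e.g.\ \cite{NZ}. We evaluate the
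\emph{random} generating function along a deterministic characteristic, a
device borrowed from the study of Dyson Brownian motion, see e.g.\ \cite{HL}.
After multiplication by an integrating factor, the error is then almost a
martingale. To control it we also follow two derivatives of the generating
function; at the origin, their equations are the ones used for the
susceptibility and the next moment in \cite{SW,JS}. The giant is identified by
a version of the gap argument of Bollob\'as \cite{Bollobas}.

Sections \ref{Srules} and \ref{Sresults} contain the definitions and theorems,
and Sections \ref{SpfA}--\ref{Spf2} the proofs. We write w.h.p.\ for ``with
probability tending to 1 as $n\to\infty$'', use $\op$ and $\Op$ in the usual
sense, and write $f\asymp g$ if $f/g$ lies between two positive constants.

\section{Bounded-size rules}\label{Srules}

Fix integers $\ell\ge2$ and $K\ge1$. A component is \emph{small} if its size
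is at most $K$, and \emph{large} otherwise. The \emph{type} of a vertex is the
size of its component if this is small, and $\omega$ otherwise. We start with
the empty graph on $n$ vertices. In each round, $\ell$ vertices are drawn
independently and uniformly; a fixed rule, which sees only the list of their
types, selects two of the $\ell$ positions, and the corresponding vertices are
joined. Loops and repeated edges are allowed, as in \cite{RW} and in the
proofs in \cite{JS}. Let $G(t)$ be the graph after $\lfloor nt/2\rfloor$
rounds.

Let $x_i$ be the proportion of vertices of type $i$, and let
$\bx:=(x_1,\dots,x_K)$, so that $x_\omega=1-\sum_{i\le K}x_i$. List the
endpoints of the next edge in random order. The probability that they form a
given pair of vertices, of types $i$ and $j$, is $n^{-2}R_{ij}(\bx)$, where
$R_{ij}=R_{ji}$ is a polynomial in $x_1,\dots,x_K,x_\omega$ with non-negative
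coefficients. Since all $\ell$ vertices may have the same type,
\begin{equation}\label{Rii}
R_{ii}\ge x_i^{\ell-2}.
\end{equation}
For $i\le K$ and $k\le2K$, define
\[
a:=R_{\omega\omega},\qquad b_i:=R_{i\omega}x_i,\qquad
f_k:=\frac12\sum_{i,j\le K,\ i+j=k}R_{ij}x_ix_j .
\]
Sums containing $b_i$ or $f_k$ are over these ranges. As in \cite{SW}, the
limit $\bar\bx(s)$ of $\bx(G(s))$ is the solution of
\begin{equation}\label{xode}
\dot{\bar\bx}=F(\bar\bx),\qquad
F_k(\bx):=kf_k-kx_k\sum_{j\in\{1,\dots,K,\omega\}}R_{kj}x_j,
\end{equation}
with $\bar\bx(0)=(1,0,\dots,0)$. A dot denotes a time derivative, and a bar
means that a function of $\bx$ is evaluated at $\bar\bx(s)$. We further
define, for real $\theta$,
\[
B:=\sum_i b_i(1-e^{-i\theta}),\qquad
\Gamma:=x_\omega\sum_i ib_i(1-e^{-i\theta})+\sum_{k>K}kf_k(1-e^{-k\theta}).
\]
On functions of $\theta$ and other variables, a prime denotes
$\partial/\partial\theta$. The \emph{characteristic} starting at $z$ is the
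solution $(\theta(s;z),u(s;z))$ of
\begin{equation}\label{char}
\dot\theta=-\bar au-\bar B(\theta),\qquad
\dot u=\bar B'(\theta)u+\bar\Gamma(\theta),\qquad
\theta(0)=z,\quad u(0)=0.
\end{equation}
Let $J:=\partial\theta/\partial z$, $P:=\partial u/\partial z$ and $p:=P/J$.

\begin{theorem}\label{TA}
For every $z>0$, the functions $\theta(\cdot\,;z)$ and $J(\cdot\,;z)$ have
first zeros $T_0(z)<T_1(z)$. There is a $\tc>0$ such that $T_0$ and $T_1$
extend to analytic bijections $[0,\infty)\to[\tc,\infty)$ with positive
derivatives. Consequently,
\[
\rho(T_0(z)):=u(T_0(z);z),\qquad \psi(T_1(z)):=-\theta(T_1(z);z)
\]
define analytic functions $\rho$ and $\psi$ on $[\tc,\infty)$. We have
$\rho'>0$ on $[\tc,\infty)$ and $\psi>0$ on $(\tc,\infty)$. With
$\alpha:=1/\bar a(\tc)$ and $\gamma:=\rho'(\tc)$, as $\delta\searrow0$,
\[
\rho(\tc+\delta)=\gamma\delta+O(\delta^2),\qquad
\psi(\tc+\delta)=\frac{\gamma}{4\alpha}\delta^2+O(\delta^3).
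\]
\end{theorem}

The proof is in Section~\ref{SpfA}. We set $\rho(t):=0$ and $\psi(t):=0$ for
$t<\tc$.

\begin{remark}
For the \ER{} process, $R_{ij}=1$ and $\theta=z-s(1-e^{-z})$. Thus
$T_0(z)=z/(1-e^{-z})$ and $T_1(z)=e^z$, which gives the familiar
$\rho=1-e^{-t\rho}$ and $\psi=t-1-\log t$.
\end{remark}

\section{The supercritical phase}\label{Sresults}

We consider an arbitrary bounded-size rule, with $\tc,\rho,\psi,\alpha$ as in
Theorem~\ref{TA}. The following is our main result.

\begin{theorem}\label{TCLT}
There is a continuous function $\sigma:(\tc,\infty)\to(0,\infty)$, with
$\sigma^2(\tc+\delta)\sim2\alpha/\delta$ as $\delta\searrow0$, such that the
following holds. If $t=\tc+\delta$, where $\delta=\delta(n)$ is bounded and
$\delta^3n\to\infty$, then
\[
\frac{C_1(G(t))-\rho(t)n}{\sigma(t)\sqrt n}\dto N(0,1).
\]
\end{theorem}

In particular, $\tc$ is the usual critical time and $\rho$ is the limit of
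$C_1/n$. We have $\sigma^2(t)=\Sigma(t,t)$, where $\Sigma$ is given by
\eqref{Sigma}.

For the remaining components, define
$\chi(t):=\sum_{k\le K}k\bar x_k(t)+p(t;T_0^{-1}(t))$. It follows from
\eqref{scal} below that $\chi(\tc+\delta)\sim\alpha/\delta$ as
$\delta\searrow0$.

\begin{theorem}\label{T2}
For $t=\tc+\delta$ as in Theorem~\ref{TCLT},
\[
\frac{\psi(t)\,C_2(G(t))}{\log(\delta^3n)}\pto1
\qquad\text{and}\qquad
\frac1{n\chi(t)}\sum_{i\ge2}C_i(G(t))^2\pto1.
\]
\end{theorem}

\begin{theorem}\label{TF}
The following limits hold in the Skorokhod topology, on every compact
subinterval of the stated range.

\textup{(i)} The process $n^{-1/2}\bigl(C_1(G(t))-\rho(t)n\bigr)$, $t>\tc$,
converges in distribution to a continuous centred Gaussian process with
covariance $\Sigma$.

\textup{(ii)} If $\eps=\eps(n)\to0$ and $\eps^3n\to\infty$, then the process
\[
\sqrt{\eps/n}\,\bigl(C_1(G(\tc+r\eps))-\rho(\tc+r\eps)n\bigr),\qquad r>0,
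\]
converges in distribution to $r^{-1}\mathsf W(2\alpha r)$, where $\mathsf W$
is a standard Brownian motion.
\end{theorem}

Theorem~\ref{TCLT} is proved in Section~\ref{SpfCLT}, and the other two in
Section~\ref{Spf2}.

\begin{remark}
The condition $\delta^3n\to\infty$ cannot be weakened. Inside the critical
window, the largest components all have size of order $n^{2/3}$ and are
described by the multiplicative coalescent \cite{BBW}.
\end{remark}

\begin{remark}
The \BF{} process has $K=1$, $R_{11}=2-x_1^2$ and
$R_{1\omega}=R_{\omega\omega}=1-x_1^2$, and our $\alpha$ and $\gamma$ are the
constants with the same names in \cite{JS}. Theorems \ref{TA} and \ref{TCLT}
thus prove the conjecture in \cite[Remark 3.7]{JS}. By the numerical values in
\cite[Remark 3.6]{JS}, for small $\delta$ the asymptotic variance of $C_1$ is
about $2.13\,n/\delta$, and $C_2$ is about $1.73\,\delta^{-2}\log(\delta^3n)$.
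\end{remark}

\section{Proof of Theorem \ref{TA}}\label{SpfA}

We first record some consequences of \eqref{xode}. We have
$\dot{\bar x}_k\ge-O(\bar x_k)$ and
\[
\dot{\bar x}_\omega=\bar x_\omega\sum_i i\bar b_i+\sum_{k>K}k\bar f_k .
\]
Hence $\bar\bx(s)$ stays in the simplex and is analytic on $[0,\infty)$,
$\bar x_1>0$, and $\bar x_\omega$ is increasing. If $i\le K$ and $\bar x_i>0$
on $(0,\infty)$, then $\bar f_{2i}>0$ there by \eqref{Rii}, and so
$\bar x_{2i}>0$ if $2i\le K$. By induction, there is a $k>K$ with $\bar f_k>0$
on $(0,\infty)$. Thus $\bar x_\omega>0$ for $s>0$, and
$\bar a\ge\bar x_\omega^{\ell-2}$ is bounded below on $[s_0,\infty)$ for every
$s_0>0$.

\begin{proof}[Proof of Theorem \ref{TA}]
The function $W:=\bar x_\omega-u$ satisfies
$\dot W=\bar B'W+\sum_{k>K}k\bar f_ke^{-k\theta}$, so $W\ge0$. Therefore
$u\le1$ and $\dot\theta\ge-O(1)$. The coefficients in the linear equation for
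$u$ are then bounded on bounded time intervals. Thus the solution of
\eqref{char} exists for all $s\ge0$, and it is analytic in $(s,z)$.
Differentiation with respect to $z$ gives
\begin{equation}\label{JP}
\dot J=-\bar aP-\bar B'J,\qquad \dot P=\bar B'P+(\bar B''u+\bar\Gamma')J,
\end{equation}
with $J(0)=1$ and $P(0)=0$. For $s>0$,
\begin{equation}\label{pos}
\bar B''u+\bar\Gamma'=W\sum_i i^2\bar b_ie^{-i\theta}
 +\sum_{k>K}k^2\bar f_ke^{-k\theta}>0 .
\end{equation}
As long as $J>0$, the function $P$ is thus positive and increasing, and
$\dot J\le-\bar aP$. Hence $J$ has a first zero $T_1(z)$ for every $z\ge0$,
and this zero is simple. Let $\tc:=T_1(0)$. In the same way, if $z>0$, then
$u$ is positive and increasing as long as $\theta>0$, and $\theta$ has a
simple first zero $T_0(z)$. Since $\dot\theta\ge-O(1)$, $T_0(z)\to\infty$ as
$z\to\infty$.

For $z=0$ we have $\theta=u=0$. Hence $\theta/z$ and $u/z$ are analytic, and
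equal $J$ and $P$ at $z=0$. By the implicit function theorem, applied to
$\theta/z$ and to $J$, both $T_0$ and $T_1$ are analytic on $[0,\infty)$, and
$T_0(0)=\tc$.

Define $\Delta:=uJ-\theta P$ and $H:=P\,\partial_zJ-J\,\partial_zP$. Both
vanish at $s=0$, and \eqref{char} and \eqref{JP} yield
\begin{align*}
\dot\Delta&=(\bar\Gamma-\theta\bar\Gamma'-\theta\bar B''u)J
 +(\bar B-\theta\bar B')P,\\
\dot H&=-3\bar B''PJ^2-(\bar B'''u+\bar\Gamma'')J^3 .
\end{align*}
The functions $\bar B$ and $\bar\Gamma$ are concave in $\theta$ and vanish at
$0$, and $\bar\Gamma$ is strictly concave for $s>0$. Hence, for $z>0$,
$\dot\Delta>0$ on $(0,\min(T_0,T_1))$. If $T_1\le T_0$, we would get
$0<\Delta(T_1)=-\theta P\le0$; thus $T_0<T_1$. Next,
$-(\bar B'''u+\bar\Gamma'')$ is the expression in \eqref{pos} with cubes in
place of squares, so $H>0$ on $(0,T_1]$ for every $z\ge0$. Implicit
differentiation now gives
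\[
T_0'=\frac{\Delta}{\bar au^2}>0\quad(z>0),\qquad
T_1'=\frac{H}{\bar aP^2}>0\quad(z\ge0).
\]
By Taylor expansion, $\Delta/z^2\to H/2$ as $z\to0$, and so
$T_0'(0)=T_1'(0)/2>0$. This proves the assertions about $T_0$ and $T_1$, and
the analyticity of $\rho$ and $\psi$. Moreover, with all functions evaluated
at $(T_0(z);z)$,
\begin{equation}\label{rho'}
\rho'=P/T_0'+\dot u>0,\qquad\text{and}\qquad
\rho'=(\bar ap+\bar B'(0))\rho\quad\text{if }z>0 .
\end{equation}
For $t>\tc$, the function $z\mapsto\theta(t;z)$ is strictly increasing on
$[T_1^{-1}(t),\infty)$ and vanishes at $T_0^{-1}(t)>T_1^{-1}(t)$. Hence
$\psi(t)>0$.

Finally, let $T_0(z)=\tc+r\eps$ and $s=\tc+w\eps$, with $r>0$ and $w$ bounded
and $\eps\to0$. Put $P_0:=P(\tc;0)$, so that $\gamma=P_0/T_0'(0)$. Both $u/z$
and $P$ equal $P_0+O(\eps)$, and both $\dot\theta/z$ and $\dot J$ equal
$-P_0/\alpha+O(\eps)$. Further, $\theta$ vanishes at $w=r$, and $J$ at
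$w=2r+O(\eps)$. Consequently,
\begin{equation}\label{scal}
\frac u\eps\to\gamma r,\qquad
\frac\theta{\eps^2}\to\frac\gamma\alpha r(r-w),\qquad
\frac J\eps\to\frac{P_0}\alpha(2r-w),\qquad P\to P_0 .
\end{equation}
Taking $w=2r+O(\eps)$ gives the expansion of $\psi$.
\end{proof}

We shall need the following uniform estimates.

\begin{lemma}\label{Ldet}
Fix $t^*>\tc$. Let $T_0(z)=t=\tc+\delta\in(\tc,t^*]$, $0\le s\le t$ and
$d:=\delta+t-s$. Then, uniformly,
\begin{gather*}
\theta\asymp\delta(t-s),\qquad J\asymp d,\qquad u=O(\delta),\\
p=O(1/d),\qquad u-\theta p=O(\delta^2/d),\qquad \partial_zp=O(d^{-2}).
\end{gather*}
\end{lemma}

\begin{proof}
We have $z\asymp\delta$. On the compact set where $0\le z\le T_0^{-1}(t^*)$
and $\tc/2\le s\le T_0(z)$, the functions $\bar a$, $u/z$, $P$ and
$\Delta/z^2$ are continuous and positive. Hence $-\dot\theta\asymp\delta$
there, so $\theta\asymp\delta(t-s)$ and $J=(\Delta+\theta P)/u\asymp d$. These
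estimates extend to $s\le\tc/2$, since $\theta$ and $J$ decrease from $z$ and
$1$. The rest follows from $u-\theta p=\Delta/J$ and $\partial_zp=-H/J^2$,
because $u/z$, $P$, $\Delta/z^2$ and $H$ are bounded.
\end{proof}

For each $s$, the map $z\mapsto\theta(s;z)$ takes $\{z>0:T_1(z)>s\}$
increasingly onto $(-\psi(s),\infty)$. We may therefore define
$\bar U(s,\theta)$, analytic for $\theta>-\psi(s)$, by
\[
\bar U(s,\theta(s;z)):=u(s;z).
\]
Then $\bar U'=p$ and $\bar U(s,0+)=\rho(s)$. If $s>\tc$, then
$\bar U'\to\infty$ as $\theta\searrow-\psi(s)$.

\section{Proof of Theorem \ref{TCLT}}\label{SpfCLT}

By considering subsequences, we may reduce to two cases, which are treated
together:
\[
\text{(F)}\quad\eps:=1;\qquad\qquad
\text{(N)}\quad\eps=\eps(n)\to0\ \text{ with }\ \eps^3n\to\infty .
\]
Put $\lambda:=\eps^3n$ and $\Lambda:=\log\lambda$. A time $t=t(n)$ is
\emph{admissible}, with parameter $r$, if $(t-\tc)/\eps\to r\in(0,\infty)$. We
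often write the running time as $s=\tc+w\eps$. Implicit constants, and
positive constants $c$, may depend on the rule and on $r$, but not on $n$ or
$s$. We write $f\lesssim g$ if $|f|=O(\Lambda^{O(1)}g)$.

\subsection{The generating function}

Let the rounds take place at the points of a Poisson process of rate $n/2$,
and let $\tilde G(s)$ be the graph at time $s$. Random variables refer to
$\tilde G(s)$ unless $G(t)$ is shown. Two different components, of sizes
$k,k'$ and types $i,j$, merge at rate $kk'R_{ij}/n$.

The processes below are functions of $s$ and of the state of a finite Markov
chain. Each is the sum of the integral of its \emph{drift} and a square
integrable martingale. By its \emph{variance rate} we mean the derivative of
the predictable quadratic variation of this martingale. For example, $\bx$ has
drift $F(\bx)+O(1/n)$ and variance rate $O(1/n)$. By the inequalities of Doob
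and Gronwall, $\be:=\bx-\bar\bx$ satisfies, on bounded time intervals,
\begin{equation}\label{ebound}
\sup_s|\be(s)|=\Op(n^{-1/2}).
\end{equation}

Let $\langle g(k)\rangle$ be $1/n$ times the sum of $g(k)$ over the sizes $k$
of all large components. With $q(k):=1-e^{-\theta k}$, define
\[
U(s,\theta):=\langle kq(k)\rangle,\qquad
M_j(s,\theta):=\langle k^{j+1}e^{-\theta k}\rangle,\qquad V:=U-\theta M_1 .
\]
Thus $U'=M_1$ and $M_j'=-M_{j+1}$. Since
$1-e^{-x}-xe^{-x}\asymp\min(x^2,1)$ for $x>0$, we have
$V\asymp\langle kq(k)^2\rangle$ for $\theta>0$.

\begin{lemma}\label{Lgen}
For fixed $\theta$, the drifts of $U$, $M_1$ and $M_2$ are
\begin{align}
\cL U&=(aU+B)M_1+B'U+\Gamma-E,\label{LU}\\
\cL M_1&=-(aU+B)M_2+aM_1^2+2B'M_1+B''U+\Gamma'-E',\label{LM1}\\
\cL M_2&=-(aU+B)M_3+3(aM_1+B')M_2\notag\\
&\qquad-3B''M_1-B'''U-\Gamma''+E'',\label{LM2}
\end{align}
where
\[
E:=\frac an\bigl\langle k^3(e^{-\theta k}-e^{-2\theta k})\bigr\rangle
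 +\frac1n\sum_{K/2<i\le K}i^2R_{ii}x_i(1-e^{-2i\theta}).
\]
For $\theta\ge0$, the variance rate of $U$ is $O((M_2V+V+\theta^2)/n)$, where
rounds involving a small component contribute $O((V+\theta^2)/n)$. The
variance rate of $M_1$ is $O((M_2^2+M_4V+1)/n)$.
\end{lemma}

\begin{proof}
When large components of sizes $k$ and $k'$ merge, $nU$ increases by
\begin{equation}\label{jump}
ke^{-\theta k}q(k')+k'e^{-\theta k'}q(k).
\end{equation}
Summing over all pairs, with the diagonal included, gives the term $aUM_1$. A
large component of size $k$ absorbs a component of size $i\le K$ at rate
$kb_i$, and then $nU$ increases by $ke^{-\theta k}q(i)+iq(k+i)$. Since
$\langle ke^{-\theta k}\rangle=x_\omega-U$, this gives $BM_1+B'U$ and the
first sum in $\Gamma$. Mergers of two small components give the second sum in
$\Gamma$. The term $E$ removes the pairs in which the two components coincide.
This proves \eqref{LU}, and differentiation gives \eqref{LM1} and \eqref{LM2}.

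For the three kinds of merger, the jumps of $nU$ are \eqref{jump}, $O(q(k))$
and $O(\theta)$, respectively. The jumps of $nM_1$ are
\[
2kk'e^{-\theta(k+k')}-k^2e^{-\theta k}q(k')-k'^2e^{-\theta k'}q(k),
\qquad O(ke^{-\theta k/2}),\qquad O(1).
\]
Squaring and summing against the rates gives the variance bounds.
\end{proof}

For $\theta\ge0$ and $j=0,1,2$, note that $E^{(j)}=O((1+M_{j+2})/n)$.

\subsection{Following a characteristic}

Fix an admissible $t$, and take the characteristic with $T_0(z)=t$. Unless
another argument is shown, we evaluate all functions at $\theta=\theta(s)$.
Put $d:=\eps+t-s$; then Lemma~\ref{Ldet} holds with $\eps$ in place of
$\delta$. Define $D:=U-u$ and $\Omega:=aU+B-\bar au-\bar B$, and
\[
Y_1:=\eps^{-2}JD,\qquad Y_2:=\eps^{-1}J^2(M_1-p),\qquad Y_3:=J^3M_2 .
\]
These all vanish at $s=0$.

The motion of $\theta$ replaces the factor $aU+B$ in \eqref{LU}--\eqref{LM2}
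by $\Omega$. The powers of $J$ are integrating factors, since by \eqref{JP}
\[
\dot J=-(\bar ap+\bar B')J,\qquad
\dot p=\bar ap^2+2\bar B'p+\bar B''u+\bar\Gamma' .
\]
Let $h(s)$ be the gradient with respect to $\bx$, at $\bar\bx(s)$, of
$(au+B)p+B'u+\Gamma$. As $B$ and $\Gamma$ vanish at $\theta=0$, we have
$h=O(\eps/d)$. At any time $s\le t$ when
\begin{equation}\label{apriori}
U=O(\eps),\qquad M_1=O(1/d),\qquad V=O(\eps^2/d),
\end{equation}
Taylor expansion shows that $\Omega=O(|D|+\eps|\be|)$, and that the drifts of
$Y_1$, $Y_2$ and $Y_3$ are, respectively,
\begin{gather}
\frac J{\eps^2}\Bigl[h\cdot\be+\Omega(M_1-p)
 +O\Bigl(\frac{|\be||D|+\eps|\be|^2}d+\frac{1+M_2}n\Bigr)\Bigr],\label{d1}\\
\frac{J^2}\eps\Bigl[-\Omega M_2+\bar a(M_1-p)^2
 +O\Bigl(\frac{|\be|}{d^2}+|D|+\frac{1+M_3}n\Bigr)\Bigr],\label{d2}\\
J^3\Bigl[-\Omega M_3+O\Bigl(\Bigl(|M_1-p|+\frac{|\be|}d\Bigr)M_2
 +\frac1d+\frac{1+M_4}n\Bigr)\Bigr].\label{d3}
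\end{gather}
By Lemma~\ref{Lgen}, the variance rates of $Y_1$ and $Y_2$ are then
\begin{equation}\label{v12}
O\Bigl(\frac{d(1+M_2)}{\eps^2n}\Bigr)\qquad\text{and}\qquad
O\Bigl(\frac{d^4(1+M_2^2+\eps^2M_4/d)}{\eps^2n}\Bigr).
\end{equation}

We stop a little before $\theta$ vanishes, at $t^-:=t-\eps\lambda^{-3/4}$.
Let $\tau$ be the first time $s\le t^-$ at which one of the inequalities
\begin{equation}\label{stop}
|\be|<\Lambda n^{-1/2},\qquad|Y_1|<\Lambda\lambda^{-1/2},\qquad
|Y_2|<\lambda^{-1/10},\qquad Y_3<\Lambda
\end{equation}
fails, with $\tau:=\infty$ if there is none. Let $N$ be the martingale part of
$U(s,\theta(s))$.

\begin{lemma}\label{Lmain}
W.h.p.\ $\tau=\infty$. Moreover, $\sup_{s\le t^-}Y_3=\Op(1)$ and
\begin{equation}\label{rep}
\sqrt{\eps n}\,D(t^-)=\frac{\sqrt{\eps n}}{J(t)}
\Bigl(\int_0^{t^-}J\dd N+\int_0^{t^-}Jh\cdot\be\dd s\Bigr)+\op(1).
\end{equation}
\end{lemma}

\begin{proof}
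Let $s\le t^-$ and $s<\tau$. By \eqref{stop} and Lemma~\ref{Ldet},
\[
\be\lesssim\lambda^{-1/2}\eps,\quad
D\lesssim\lambda^{-1/2}\eps^2/d,\quad
M_1-p=O(\lambda^{-1/10}\eps/d^2),\quad M_2\lesssim d^{-3}.
\]
Since $V=(u-\theta p)+D-\theta(M_1-p)$ and $\theta=O(\eps d)$, the bounds
\eqref{apriori} hold, and $\Omega\lesssim\lambda^{-1/2}\eps^2/d$.

Let $j=3$ or $4$. The components with $\theta k\le4\Lambda$ contribute at most
$(4\Lambda/\theta)^{j-2}M_2$ to $M_j$, and the others
$O(\theta^{-j}\lambda^{-2}V)$. As $\theta\ge c\eps d\lambda^{-3/4}$, we have
$\theta^{-2}V=O(\lambda^{3/2}d^{-3})$. Hence
$M_j\lesssim\theta^{2-j}d^{-3}$. We shall also use
\begin{equation}\label{ints}
\int_0^{t^-}\frac{\eps\dd s}{d^2}=O(1),\qquad
\int_0^{t^-}\frac{\eps^2\dd s}{d\,\theta}=O(\Lambda),\qquad
\int_0^{t^-}\frac{\dd s}{n\theta^2}=O(\lambda^{-1/4}).
\end{equation}
For the rest of the proof, all processes are stopped at $\tau\wedge t^-$.

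By \eqref{d3}, the drift of $Y_3$ is $O(1)$ plus a term that is
\[
\lesssim\lambda^{-1/2}\frac{\eps^2}{d\,\theta}+\lambda^{-1/10}\frac\eps{d^2}
 +\frac1{n\theta^2}.
\]
Its integral is bounded by a constant, by \eqref{ints}. Thus $Y_3$ is
dominated by a non-negative martingale with mean $O(1)$. Hence
$\E Y_3(s)=O(1)$ and $\sup Y_3=\Op(1)$.

By \eqref{d2} and \eqref{v12}, the drift of $Y_2$ is
\[
\lesssim\lambda^{-1/5}\frac\eps{d^2}+\lambda^{-1/2}
 +\lambda^{-1}\frac{\eps^2}{d\,\theta},
\]
and its variance rate is $\lesssim1/(n\theta^2)$. By \eqref{ints} and Doob's
inequality, $\E\sup|Y_2|\lesssim\lambda^{-1/8}$. In particular,
$\sup|Y_2|=\op(\lambda^{-1/10})$.

By \eqref{d1}, the drift of $Y_1$ is $\eps^{-2}Jh\cdot\be$ plus a remainder
that is $\lesssim\lambda^{-3/5}\eps/d^2$. Since $Jh=O(\eps)$, \eqref{ebound}
shows that
\begin{equation}\label{hterm}
\eps^{-2}\int|Jh\cdot\be|\dd s=\Op(\eps^{1/2}\lambda^{-1/2}).
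\end{equation}
The variance rate of $Y_1$ is $O(\lambda^{-1}(1+Y_3)\eps/d^2)$, and the
expectation of its integral is $O(1/\lambda)$. Hence
$\sup|Y_1|=\Op(\lambda^{-1/2})$.

These three bounds include the values at the stopping time. Together with
\eqref{ebound}, they show that w.h.p.\ \eqref{stop} holds at $\tau\wedge t^-$,
so $\tau=\infty$. Finally, $\sqrt{\eps n}\,D=\lambda^{1/2}\eps Y_1/J$ and
$J(t^-)\sim J(t)\asymp\eps$, and the remainder in the drift of $Y_1$
integrates to $o(\lambda^{-1/2})$. This gives \eqref{rep}.
\end{proof}

\subsection{The component sizes}

\begin{lemma}\label{Lgiant}
At time $t^-$, w.h.p.
\[
C_1/n=\rho(t^-)+D(t^-)+O(\eps\lambda^{-3/4}).
\]
Furthermore, $\sum_{i\ge2}C_i^3=\Op(n\eps^{-3})$ at this time.
\end{lemma}

\begin{proof}
Consider times $s<\tau$ in $I:=[t-\eps\lambda^{-1/2},t^-]$. There
$d\asymp\eps$, $u\asymp\eps$, $a\ge c$ and $\theta=O(\eps^2\lambda^{-1/2})$.
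Call a component \emph{big} if its size exceeds
$k_0:=\eps^{-2}\lambda^{2/5}$. Every large component satisfies
$k^3e^{-\theta k}\le nM_2=O(\Lambda\lambda\eps^{-6})$. For a big one, and
large $n$, this forces $e^{\theta k}\ge\lambda^{1/6}$, and thus
\[
k\ge\Lambda/(6\theta)>2k_0 .
\]
In particular, no big component is formed from two components that are not
big.

Let $Q$ be the number of vertices in big components. We have $\theta k\ge1$
for the big components and $\theta k\le1$ for the others. Comparing term by
term,
\begin{equation}\label{Q}
|Q/n-U|=O(\theta M_1)=O(t-s).
\end{equation}
Hence $Q\asymp\eps n$, and the number $\beta$ of big components satisfies
$1\le\beta\le\lambda$. All big components but the largest have $Q-k\ge Q/2$,
so $\beta$ decreases by one at rate
\[
\frac a{2n}\sum_{\text{big}}k(Q-k)\ge c(\beta-1)\frac{\eps\Lambda}\theta
\ge c'(\beta-1)\frac\Lambda{t-s}.
\]
Since $\int_I\dd s/(t-s)=\Lambda/4$, it follows that
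\[
\E\bigl[\beta(t^-)-1;\ \tau=\infty\bigr]\le\lambda e^{-c'\Lambda^2/4}\to0 .
\]
Thus w.h.p.\ $C_1=Q$ at time $t^-$. The first claim follows from \eqref{Q},
because $u(t^-)$ and $\rho(t^-)$ both equal $\rho(t)+O(t-t^-)$. All other
components have $\theta k\le1$, so the sum of their cubes is $O(n(1+M_2))$,
and the second claim follows from Lemma~\ref{Lmain}.
\end{proof}

Every admissible time has the form $t^-$ for an admissible $t$ with the same
parameter. Hence Lemma~\ref{Lgiant} applies at all admissible times.

We next find the limiting distribution of the component sizes. In case (F),
let $\hU(w,\vt):=\bar U(\tc+w,\vt)$ and $\hpsi(w):=\psi(\tc+w)$. In case (N),
let
\begin{equation}\label{hU}
\hU(w,\vt):=\frac\gamma2\Bigl(w+\sqrt{w^2+4\alpha\vt/\gamma}\Bigr),\qquad
\hpsi(w):=\frac{\gamma w_+^2}{4\alpha}.
\end{equation}
Let $\nu_{n,w}$ be the measure on $(0,\infty]$ with an atom of mass
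$k/(\eps n)$ at $\eps^2k$ for each large component, of size $k$, at time
$\tc+w\eps$. Let $\mathcal G$ be the space of functions $g$ such that
$g(y)/(1-e^{-y})$ extends continuously to $[0,\infty]$, normed by the supremum
of the absolute value of this ratio.

\begin{lemma}\label{Llln}
There are measures $\nu_w$ on $(0,\infty]$ such that
\begin{equation}\label{levy}
\hU(w,\vt)=\nu_w\{\infty\}+\int_{(0,\infty)}(1-e^{-\vt y})\dd\nu_w(y),
\qquad\vt>-\hpsi(w),
\end{equation}
and $\int g\dd\nu_{n,w}-\int g\dd\nu_w\pto0$, uniformly for $w$ and $g$ in
compact sets of times and of $\mathcal G$.

In case \textup{(N)}, $\nu_w$ has mass $\gamma w_+$ at $\infty$ and density
$(\alpha\gamma/4\pi)^{1/2}y^{-3/2}e^{-\gamma w^2y/4\alpha}$. In case
\textup{(F)}, with $s=\tc+w$, it has mass $\bar x_\infty(s):=\rho(s)$ at
$\infty$ and masses $\bar x_k(s)$ at the integers $k>K$, and
\begin{equation}\label{rate}
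\limsup_{k\to\infty}\bar x_k(s)^{1/k}=e^{-\psi(s)},\qquad s>\tc .
\end{equation}
\end{lemma}

\begin{proof}
Fix $w$ and $\vt>0$. In case (F), take the characteristic through
$(\tc+w,\vt)$. In case (N), take the one that vanishes at $\tc+r\eps$, where
$r>w_+$ solves $\gamma r(r-w)=\alpha\vt$, and recall \eqref{scal}. By
Lemma~\ref{Lmain}, $U=u+\op(\eps)$ along it. Since $U$ is increasing in both
arguments and $\hU$ is continuous, we obtain
\[
\int(1-e^{-\vt y})\dd\nu_{n,w}=\eps^{-1}U(\tc+w\eps,\eps^2\vt)
\pto\hU(w,\vt),
\]
locally uniformly in $w$. The functions $1-e^{-\vt y}$, $\vt=1,2,\dots$, span
a dense subspace of $\mathcal G$ by the Weierstrass theorem. Hence the
measures $(1-e^{-y})\dd\nu_{n,w}$ on $[0,\infty]$ converge weakly, in
probability and locally uniformly in $w$, to a deterministic limit determined
by $\hU$.

In case (N), direct integration shows that the stated measure satisfies
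\eqref{levy}, so it gives the limit. In case (F), the limit lives on
$\{K+1,K+2,\dots,\infty\}$, and \eqref{levy} holds for $\vt>0$; this defines
$\bar x_k$ for $k>K$. For $s>\tc$, the power series
$\sum_{k>K}\bar x_k(s)e^{-k\vt}$ has non-negative coefficients, continues
analytically to all real $\vt>-\psi(s)$, and is singular at $-\psi(s)$.
Pringsheim's theorem gives \eqref{rate} and the rest of \eqref{levy}.
\end{proof}

\subsection{Asymptotic normality}

Let $Z(s):=\sqrt{\eps/n}\,\bigl(C_1(\tilde G(s))-\rho(s)n\bigr)$. By
Lemma~\ref{Lgiant}, $Z(t^-)$ equals the right-hand side of \eqref{rep}, up to
$\op(1)$. We shall find the joint limit of these variables for finitely many
admissible times.

We use the martingale central limit theorem in the following form, see
\cite[Chapter VIII]{Jacod}. If finitely many square integrable martingales
start at $0$ and have jumps that are uniformly $o(1)$, and their final
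predictable covariations converge in probability to constants, then their
final values converge jointly to the centred normal law with these
covariances.

Let $\mathcal M$ be the martingale $(\eps n)^{1/2}J(t)^{-1}\int J\dd N$,
stopped at $\tau\wedge t^-$. Before $\tau$, every large component has
$ke^{-\theta k}\le(nM_2)^{1/3}\lesssim n^{1/3}/d$. By the proof of
Lemma~\ref{Lgen}, the jumps of $\mathcal M$ are therefore
$\lesssim\lambda^{-1/6}$. Its variance rate is
\begin{equation}\label{dom}
O\bigl((1+Y_3)\eps/d^2\bigr).
\end{equation}
Since $\sup Y_3=\Op(1)$, the times with $w<-A$ or $w>r-1/A$ contribute
$\Op(1)/A$ to the quadratic variation, with a bound uniform in $A$. By the
Cauchy--Schwarz inequality, it thus suffices to find the limits of the
covariation rates on compact sets of $w<r$, where Lemma~\ref{Llln} applies.

\smallskip
\emph{Case \textup{(N)}.} By \eqref{hterm}, the second integral in \eqref{rep}
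contributes $\Op(\eps^{1/2})$. By Lemma~\ref{Lgen}, the rounds that involve a
small component contribute $O(\eps)$ to the quadratic variation of
$\mathcal M$. So only the jumps \eqref{jump} matter. Take two admissible times
with parameters $r_1\le r_2$, and put, for $w<r_1$,
\[
\vt_i:=\frac\gamma\alpha r_i(r_i-w),\qquad j_i:=2r_i-w .
\]
Let $u_1,u_2,u_{12}$ be the values of $\hU(w,\cdot)$ at
$\vt_1,\vt_2,\vt_1+\vt_2$, and let $p_1,p_2,p_{12}$ be the values of $\hU'$ at
the same points. By \eqref{hU},
\[
p_i=\alpha/j_i,\qquad p_{12}=\alpha(j_1^2+j_2^2-w^2)^{-1/2}.
\]
Multiply the two jumps \eqref{jump}, sum against the rates, and use
\eqref{scal} and Lemma~\ref{Llln}; the diagonal terms are $\Op(1/\lambda)$.
The covariation rate per unit of $w$ then converges to
$j_1j_2S/(\alpha r_1r_2)$, where
\[
S:=-\hU''(w,\vt_1+\vt_2)(u_1+u_2-u_{12})+(p_1-p_{12})(p_2-p_{12}).
\]
We have $\alpha\,\partial_w\hU=\hU\hU'$ and
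$\alpha\,\mathrm d\vt_i/\mathrm dw=-u_i$. Hence
\[
S=\alpha\frac{\mathrm dp_{12}}{\mathrm dw}-(p_1+p_2)p_{12}+p_1p_2,
\qquad
\frac{j_1j_2S}\alpha=\frac{\mathrm d}{\mathrm dw}(j_1j_2p_{12}+\alpha w).
\]
The function $j_1j_2p_{12}+\alpha w$ tends to $0$ as $w\to-\infty$, and equals
$2\alpha r_1$ at $w=r_1$. The values of $Z$ are thus jointly asymptotically
normal, with covariances $2\alpha/\max(r_1,r_2)$.

\smallskip
\emph{Case \textup{(F)}.} Here the fluctuations of $\bx$ also contribute. Let
$\pi(s)\in\mathbb R^K$ solve
\[
\dot\pi=-(\nabla F(\bar\bx))^{\mathsf T}\pi-Jh,\qquad\pi(t)=0,
\]
where $\nabla F$ is the Jacobian matrix. The drift of $\pi\cdot\be$ is
$-Jh\cdot\be+O(|\be|^2+1/n)$. Hence the second integral in \eqref{rep} equals
the martingale part of $\pi\cdot\be$ at $t^-$, up to $\op(n^{-1/2})$. Define
\[
\varphi(k):=\frac k{J(t)}\cdot
\begin{cases}J(s)-\pi_k(s),&k\le K,\\ J(s)e^{-\theta(s)k},&k>K,\end{cases}
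\]
with $\varphi(\infty):=0$, and
$\xi_{s,t}(k,k'):=\varphi(k)+\varphi(k')-\varphi(k+k')$. Up to $\op(1)$,
$Z(t^-)$ is then $n^{-1/2}$ times the compensated sum of $\xi_{s,t}(k,k')$
over the mergers before $t^-$. The part coming from $\pi$ has jumps
$O(n^{-1/2})$ and a bounded variance rate.

Let $\E_s$ denote expectation when the pair $(k,k')\in\{1,2,\dots,\infty\}^2$
has probability $\bar R_{ij}\bar x_k(s)\bar x_{k'}(s)$, where $i,j$ are the
corresponding types. For $s<t$, the function $\xi_{s,t}$ is continuous on this
compact space. Moreover $k\,\xi_{s,t}(k,k)^2$ is bounded, so rounds with both
endpoints in one component are negligible. By \eqref{ebound}, \eqref{dom} and
Lemma~\ref{Llln}, the values of $Z$ at admissible times converging to
$t_1,t_2,\dots$ are jointly asymptotically normal, with covariances
\[
\frac12\int_0^{t_1\wedge t_2}\E_s[\xi_{s,t_1}\xi_{s,t_2}]\dd s .
\]
The number of rounds $\mathcal N(s)$, centred and divided by $\sqrt n$, may be
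included in the joint convergence; it corresponds to $\xi=1$.

\smallskip
\emph{Discrete time.} Let $t$ be admissible, and let $\tilde t$ be the time of
round $\lfloor nt/2\rfloor$. Then $G(t)=\tilde G(\tilde t)$ and
\[
\sqrt n(\tilde t-t)=-2n^{-1/2}(\mathcal N(t)-nt/2)+\op(1)=\Op(1).
\]
For fixed $y$, the time $t+yn^{-1/2}$ is admissible with the same parameter as
$t$. The joint convergence just proved gives $Z(t+yn^{-1/2})-Z(t)\pto0$. This
is uniform for bounded $y$, since $C_1$ is increasing and $\rho$ is Lipschitz.
Hence
\begin{equation}\label{depo}
\sqrt{\eps/n}\,\bigl(C_1(G(t))-\rho(t)n\bigr)
=Z(t)+\sqrt{\eps n}\,\rho'(t)(\tilde t-t)+\op(1).
\end{equation}
In case (N), the second term is negligible. In case (F), it replaces
$\xi_{s,t}$ by $\xi_{s,t}-2\rho'(t)$, and the covariance becomes
\begin{equation}\label{Sigma}
\Sigma(t_1,t_2):=\frac12\int_0^{t_1\wedge t_2}
\E_s\bigl[(\xi_{s,t_1}-2\rho'(t_1))(\xi_{s,t_2}-2\rho'(t_2))\bigr]\dd s .
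\end{equation}
Let $\sigma^2(t):=\Sigma(t,t)$. The pair $(\infty,\infty)$ alone shows that
$\sigma^2(t)\ge2\rho'(t)^2\int_{\tc}^t\bar a\rho^2\dd s>0$.

It remains to check the properties of $\sigma$. Let $t_j>\tc$ converge to some
$t\ge\tc$. Choose $n_j$ increasing so fast that $(t_j-\tc)^3n_j\to\infty$ and,
by the result for the fixed times $t_j$,
\[
\frac{C_1(G(t_j))-\rho(t_j)n_j}{\sigma(t_j)\sqrt{n_j}}\dto N(0,1).
\]
Apply case (F) or (N) to the sequence $(n_j,t_j)$ and compare the two limits.
We get $\sigma(t_j)\to\sigma(t)$ if $t>\tc$, and
$\sigma^2(t_j)\sim2\alpha/(t_j-\tc)$ if $t=\tc$. Theorem~\ref{TCLT} now
follows from \eqref{depo}. \qed

\section{Proof of Theorems \ref{T2} and \ref{TF}}\label{Spf2}

We keep the setting of Section~\ref{SpfCLT}. From some admissible time on, we
call the component that contains the largest component at that time \emph{the
giant}. Define $U^*$ and $M_j^*$ as $U$ and $M_j$, but with $e^{-\theta k}$
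replaced by $0$ for the giant. Lemma~\ref{Lgen} holds for these variables, by
the same proof. We may now also take $\theta\le0$, and then $E''\le0$.

\begin{lemma}\label{Lexp}
Let $r>0$ and $0<\phi<\hpsi(r)$. There is a $\kappa\in(0,r)$ such that,
uniformly for $s=\tc+w\eps$ with $|w-r|\le\kappa$,
\[
\eps^3M_2^*(s,-\phi\eps^2)=\Op(1),\qquad
\eps M_1^*(s,0)=\hU'(w,0)+\op(1),
\]
where the giant is the largest component. In particular, w.h.p.\
$C_2\le\eps^{-2}\Lambda/\phi$ at all these times.
\end{lemma}

\begin{proof}
On the region $\{w>0,\ \vt>-\hpsi(w)\}$, define $v:=\bar a\hU+\bar B$ in case
(F) and $v:=\hU/\alpha$ in case (N). Choose $\phi'\in(\phi,\hpsi(r))$. There
is a solution of $\mathrm d\vt/\mathrm dw=-v$ in this region that goes from a
point $(w_1,0)$, with $0<w_1<r$, to $(r,-\phi')$. In case (F) it is a
characteristic with $T_1^{-1}(\tc+r)<z<T_0^{-1}(\tc+r)$, and in case (N) it is
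$\vt=\gamma w_1(w_1-w)/\alpha$ with $r/2<w_1<r$.

We slow this curve down slightly, and let $\vt(w)$ solve
\[
\mathrm d\vt/\mathrm dw=-v+\eta,\qquad\vt(w_1)=0 .
\]
For small $\eta,\kappa>0$, this solution stays in the region on
$[w_1,r+\kappa]$, and $\vt<-\phi$ on $[r-\kappa,r+\kappa]$. Moreover
$\vt\le0$, since $v(w,0)>\eta$ on $[w_1,r+\kappa]$. Put
$\theta(s):=\eps^2\vt(w)$, and choose a constant $A$ larger than the maximum
of $\hU'$ on the curve.

Select the giant at $w=w_1$. By Lemma~\ref{Lgiant}, w.h.p.\ it has size at
least $c\eps n$, and $\eps^3M_2^*=\Op(1)$ at that time. Let $\tau^*$ be the
first time from then on at which
\[
aU^*+B+\dot\theta\le0,\qquad\eps M_1^*\ge A,\qquad\text{or}\qquad w=r+\kappa .
\]
Before $\tau^*$ we have $|U^*|\le1+|\theta|M_1^*=O(1)$. In the drift of
$M_2^*$ along the curve, the coefficient $-(aU^*+B+\dot\theta)$ of $M_3^*$ is
negative, and $E''\le0$. By \eqref{LM2}, the drift is therefore at most
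$A'(1+M_2^*)/\eps$ for a constant $A'$. Thus $e^{-A'w}(1+\eps^3M_2^*)$ is a
supermartingale up to $\tau^*$, and
\begin{equation}\label{supM}
\sup_{s\le\tau^*}\eps^3M_2^*(s,\theta(s))=\Op(1).
\end{equation}

Let $L\ge1$, and multiply $e^{-\vt y}$ by a continuous cut-off that is $1$ on
$[0,L]$ and $0$ on $[2L,\infty]$. This changes $\eps^{-1}U^*$ and $\eps M_1^*$
by at most $\eps^3M_2^*/L$. By \eqref{levy}, it changes $\hU$ and $\hU'$ by at
most $|\hU''|/L$, and $\hU''$ is bounded on the curve. Lemma~\ref{Llln}
applies to the truncated integrals. Letting $L\to\infty$ and using
\eqref{supM}, we obtain, uniformly for $s\le\tau^*$,
\[
\eps^{-1}U^*=\hU+\op(1),\qquad\eps M_1^*=\hU'+\op(1).
\]
At $\tau^*$ we thus have $\eps^{-1}(aU^*+B+\dot\theta)=\eta+\op(1)$, and
w.h.p.\ $\eps M_1^*<A$. Hence w.h.p.\ $\tau^*$ is the final time $w=r+\kappa$.

The first claim now follows from \eqref{supM}, and the second from the same
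truncation at $\vt=0$. For any large component other than the giant,
$y:=\eps^2k$ satisfies
$y^3e^{\phi y}\le\lambda\eps^3M_2^*(s,-\phi\eps^2)=\Op(\lambda)$. So w.h.p.\
$y\le\Lambda/\phi$ for all of them, and the giant is indeed the largest
component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $t$ be admissible with parameter $r$. Then
$\eps^{-2}\psi(t)\to\hpsi(r)$ and $\log(\delta^3n)\sim\Lambda$. Since
$\tilde t-t=\op(\eps)$, Lemma~\ref{Lexp} and \eqref{ebound} give the upper
bound for $C_2$ and the claim about $\sum_{i\ge2}C_i^2$. For the lower bound,
we build a component of the required size out of many smaller ones.

Fix $\phi>\hpsi(r)$, let $\kappa>0$ be small, and let
$I:=[r-2\kappa,r+\kappa]$. For a constant $y>K$, call a component a
\emph{block} if its size lies in $[y\eps^{-2},2y\eps^{-2}]$. There are
arbitrarily large $y$ such that w.h.p.
\begin{equation}\label{supply}
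\text{there are at least $2\lambda e^{-\phi y}$ blocks, for all $w\in I$.}
\end{equation}
In case (N), this follows from the density in Lemma~\ref{Llln}, since
$\hpsi<\phi$ on $I$. In case (F), apply \eqref{rate} at $w=r-2\kappa$ and
recall that $\psi$ is continuous. A component of size $k$ is hit at rate
$O(k)$, so $\bar x_k$ decreases by at most a factor $e^{O(\kappa k)}$ during
$I$. Lemma~\ref{Llln} then gives \eqref{supply}.

By \eqref{ebound} and Lemmas \ref{Llln} and \ref{Lexp}, w.h.p.\ throughout $I$
we also have
\begin{equation}\label{good}
a\ge c,\qquad C_2=O(\eps^{-2}\Lambda),\qquad U(s,\eps^2)=O(\eps),
\end{equation}
with constants that do not depend on $\kappa$ or $y$. We stop the process if
\eqref{supply} or \eqref{good} fails.

At $w=r-2\kappa$, select the giant, and place numbered particles of level $1$
in $\lfloor\lambda e^{-\phi y}\rfloor$ different blocks. Until $w=r-\kappa$,
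the level of a live particle increases by one whenever its component merges
with a block containing no live particle. Throughout $I$, a particle dies when
its component merges with the giant, or with the component of a live particle
with a smaller number. Each round affects at most one particle, and a particle
of level $j$ lies in a component of size at least $jy\eps^{-2}$.

We measure rates per unit of $w$. By \eqref{supply}, level $j$ is raised at a
rate of at least
\[
\eps\cdot\frac cn\cdot jy\eps^{-2}\cdot y\eps^{-2}\cdot\lambda e^{-\phi y}
=j\mu,\qquad\mu:=cy^2e^{-\phi y}.
\]
By \eqref{good}, the components of size at least $\eps^{-2}$ contain
$O(\eps n)$ vertices in all. Hence each particle dies at a rate of at most
$A\Lambda$, with $A$ independent of $\kappa$ and $y$.

Let $m:=\lfloor(1-4A\kappa)\Lambda/(\phi y)\rfloor$. Say that a particle
\emph{succeeds} if it reaches level $m$ and is alive at $w=r+\kappa$. Let
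$\Phi(w,j)$ be the probability of success, from level $j$ at time $w$, for a
particle whose rates are exactly $j\mu$ (until $r-\kappa$) and $A\Lambda$. Let
$\Phi:=0$ for a dead particle. Since $\Phi$ is increasing in $j$, the backward
equation shows that $\Phi$, evaluated at an actual particle, has non-negative
drift. As at most one particle changes at a time, the product of $1-\Phi$ over
all particles is a supermartingale until we stop. The probability that we do
not stop and no particle succeeds is therefore at most
\[
\exp\bigl(-\lfloor\lambda e^{-\phi y}\rfloor\,\Phi(r-2\kappa,1)\bigr).
\]
The level of the comparison particle is a Yule process, so
\[
\Phi(r-2\kappa,1)=(1-e^{-\mu\kappa})^{m-1}\lambda^{-3A\kappa}.
\]
Choose $y$ so large that $1-e^{-\mu\kappa}\ge e^{-\phi y}$. Then the exponent
above is at most $-\frac12\lambda^{A\kappa}$, and w.h.p.\ some particle
succeeds. Consequently, w.h.p.
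\[
C_2\ge my\eps^{-2}\ge(1-5A\kappa)\eps^{-2}\Lambda/\phi
\qquad\text{whenever }|w-r|\le\kappa,
\]
and in particular at time $\tilde t$. Let $\kappa\to0$ and then
$\phi\searrow\hpsi(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TF}]
The finite-dimensional distributions converge by Section~\ref{SpfCLT}. It
remains to prove tightness, with continuous limit points. The process in the
theorem equals $Z(\tilde t)+\sqrt{\eps n}(\rho(\tilde t)-\rho(t))$, and
Donsker's theorem applies to $\sqrt n(\tilde t-t)$. So it suffices to consider
$w\mapsto Z(\tc+w\eps)$, on a small interval around each $r>0$.

Take $\phi$ and $\kappa$ as in Lemma~\ref{Lexp}. Let $I$ be the set of times
with $|w-r|\le\kappa/2$, and select the giant at $s_0:=\tc+(r-\kappa)\eps$.
Let $\theta_-$ and $\theta_+$ be the characteristics that vanish at
$w=r-3\kappa/4$ and $w=r+\kappa$. Given $A$, let $\tau_A$ be the first time at
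which one of the following fails:
\begin{itemize}
\item[(a)] $|\be|\le An^{-1/2}$;
\item[(b)] if $s\le s_0$, then \eqref{stop} holds on $\theta_-$ and on
$\theta_+$, and $Y_3\le A$ on $\theta_-$;
\item[(c)] if $s\ge s_0$, then $A^{-1}\le C_1/(\eps n)\le A$,
$\eps M_1^*(s,0)\le A$ and $\eps^3M_2^*(s,-\phi\eps^2)\le A$.
\end{itemize}
By \eqref{ebound} and Lemmas \ref{Lmain}, \ref{Lgiant} and \ref{Lexp}, the
probability that $\tau_A\le\max I$ is arbitrarily small for large $A$ and $n$.
We fix $A$ and let the constants depend on it.

Let $t\in I$, and follow its characteristic on the whole of $[0,t]$. We define
$Y_1$ and $Y_2$ using $U,M_j$ before $s_0$, and using $U^*,M_j^*$ from $s_0$
on. Before $\tau_A$, the bounds \eqref{apriori} hold, and
\begin{equation}\label{unif}
M_1-p=O(\eps/d^2),\qquad M_j=O\bigl((\eps d)^{2-j}d^{-3}\bigr)\quad(j=2,3,4).
\end{equation}
For $s\ge s_0$ this follows from (c), since $d\asymp\eps$. For $s<s_0$ it
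follows from (b), because $U$, $V$ and $M_j$ are monotone in $\theta$. Indeed,
Lemma~\ref{Ldet} shows that $\theta_-+c\eps d\le\theta\le\theta_+$, and that
the values of $p$ on the three curves differ by $O(\eps/d^2)$.

Insert (a) and \eqref{unif} in \eqref{d1}, \eqref{d2} and \eqref{v12}. The
drifts of $Y_1$ and $Y_2$ are
\[
O\bigl((|Y_1|+|Y_2|+\lambda^{-1/2})(1+\eps/d^2)\bigr),
\]
and their variance rates are $O(\lambda^{-1}\eps/d^2)$. If $\tau_A>s_0$, the
change of definition at $s_0$ alters them by $O(\lambda e^{-c\lambda})$. The
inequalities of Doob and Gronwall give, uniformly for $t\in I$,
\begin{equation}\label{L2}
\E\bigl[Y_1(t)^2+Y_2(t)^2;\ t<\tau_A\bigr]=O(1/\lambda).
\end{equation}

At time $t$ we have $\theta=0$, so $U^*=C_1/n$ and $u=\rho(t)$. The drift of
$C_1/n$ is $(aM_1^*+B'(0))C_1/n$. Comparing with \eqref{rho'}, we see that
before $\tau_A$ the drift of $Z$ per unit of $w$ is
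\[
O\bigl(1+\lambda^{1/2}|Y_1(t)|+\lambda^{1/2}|Y_2(t)|\bigr),
\]
which is bounded in $L^2$ by \eqref{L2}. The variance rate of $Z$ per unit of
$w$ is $O(\eps^2(1+M_2^*)C_1/n)=O(1)$. Hence the increment of the stopped
process, between any stopping time and a time $\eta$ later on the $w$-scale,
has second moment $O(\eta)$. Aldous's criterion \cite[Theorem VI.4.5]{Jacod}
gives tightness. By Lemma~\ref{Lexp}, the jumps of $Z$ are w.h.p.\
$O(\Lambda\lambda^{-1/2})$, so every limit point is continuous.
\end{proof}

\end{document}
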